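\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Geodesic Triangulations of Flat Tori]{A Short Proof That Geodesic Triangulations of a Flat Torus Form a Homotopy Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{geodesic triangulations, Tutte's embedding, relaxation}

\begin{abstract}
We give a short, self-contained proof that the deformation space of geodesic triangulations of a flat torus has the homotopy type of a torus, a theorem of Luo-Wu-Zhu and Erickson-Lin. The proof repeatedly moves each vertex toward a shrunken convex hull of its neighbors. It needs no space of weights, no linear system, and no mean value coordinates. The required case of Tutte's embedding theorem is derived from a single count of signs.
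\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is an elementary proof of the following theorem, obtained independently by Luo-Wu-Zhu \cite{LWZtorus} and Erickson-Lin \cite{EL}.

\begin{theorem}
\label{main}
For every triangulation of a flat torus, the deformation space of geodesic triangulations has the homotopy type of a torus.
\end{theorem}

This is the flat case of a conjecture of Connelly-Henderson-Ho-Starbird \cite{CHHS} on surfaces of constant curvature, and a discrete counterpart of the Earle-Eells theorem \cite{EE} on diffeomorphisms of the torus. The subject goes back to Cairns \cite{Cairns}. Convex polygons were treated by Bloch-Connelly-Henderson \cite{BCH}, and negatively curved surfaces by Luo-Wu-Zhu \cite{LWZneg}. A proof for the sphere was recently announced by Cerf \cite{Cerf}.

Both earlier proofs of Theorem \ref{main} describe triangulations by weights on the directed edges. Floater's mean value coordinates \cite{Floater} produce the weights, and a singular linear system recovers the triangulation. On the torus this system need not be solvable, and that is the main obstacle. Luo-Wu-Zhu construct a flow onto the set of solvable weights. Erickson-Lin, whose proof is the simpler of the two and covers all convex drawings, rescale the weights into a convex set of solvable ones, using a left null vector that is positive by the directed matrix-tree theorem. Both proofs also rest on the toroidal Tutte theorem of Gortler-Gotsman-Thurston \cite{GGT}.

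Here we move the vertices directly and never solve for them, so the obstacle does not arise. A single explicit map, controlled by two inequalities, pushes arbitrary drawings into the space of triangulations. We also prove the Tutte theorem that we need. Apart from basic convexity and topology, the only results quoted are Euler's formula and Whitehead's theorem.

\subsection{Set Up and the Main Theorem}
Let $\mathbb T^2=\mathbb R^2/\Lambda$ be a flat torus, where $\Lambda$ is any lattice. Fix a simplicial complex $\mathcal T=(V,E,F)$ and a homeomorphism $\psi:|\mathcal T|\to\mathbb T^2$. Write $V=\{1,\dots,n\}$, let $N(i)$ be the set of neighbors of $i$, and put $d_i=|N(i)|\geq3$. Euler's formula and $3|F|=2|E|$ give $|E|=3n$.

A \textit{geodesic map} is a map $\varphi:\mathcal T^{(1)}\to\mathbb T^2$ that is homotopic to $\psi|_{\mathcal T^{(1)}}$ and sends each edge to a geodesic of constant, possibly zero, speed. A \textit{geodesic triangulation} is an injective geodesic map. The \textit{deformation space} $X$ is the set of geodesic triangulations, with the uniform topology.

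The \textit{displacement} of a path in $\mathbb T^2$ is the end point minus the starting point of any lift to $\mathbb R^2$. Let $b_{ij}$ and $p_{ij}$ be the displacements of $\psi$ and $\varphi$ along the edge from $i$ to $j$. If a homotopy from $\psi|_{\mathcal T^{(1)}}$ to $\varphi$ displaces the vertex $i$ by $x_i$, then
\begin{equation}
\label{P}
p_{ij}=b_{ij}+x_j-x_i.
\end{equation}
Conversely, any $x_1,\dots,x_n\in\mathbb R^2$ can be realized by moving the vertices and straightening the edges. Let $P$ be the affine space of all arrays $p=(p_{ij})$ of the form (\ref{P}). Every $p\in P$ inherits three properties from $b$. We have $p_{ji}=-p_{ij}$, the sum of $p$ around each face is zero, and the sums of $p$ along closed edge paths form the lattice $\Lambda$.

Since $\mathcal T^{(1)}$ is connected, $p$ determines $\varphi$ up to translation, and $\varphi\mapsto(\varphi(1),p)$ is a homeomorphism from the space of geodesic maps onto $\mathbb T^2\times P$. It identifies $X$ with $\mathbb T^2\times X_0$, where $X_0\subset P$ consists of the arrays that come from geodesic triangulations. Theorem \ref{main} is therefore a consequence of the next statement, which also shows that $X$ deformation retracts to the set of translates of one triangulation.

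\begin{theorem}
\label{contractible}
The space $X_0$ is nonempty and contractible.
\end{theorem}

\subsection{Key Tool: Tutte's Embedding Theorem for Flat Tori}
For $p\in P$ and $i\in V$, set
$$
C_i(p)=\operatorname{conv}\{p_{ij}:j\in N(i)\},
\qquad
c_i(p)=\frac1{d_i}\sum_{j\in N(i)}p_{ij}.
$$
These are the convex hull and the centroid of the neighbors of $i$, as seen from $i$. We call $p$ \textit{balanced} if for each $i$ there are numbers $w_j>0$ with $\sum_{j\in N(i)}w_jp_{ij}=0$.

\begin{theorem}
\label{embedding}
For $p\in P$ the following are equivalent.
\begin{enumerate}
\item[(a)] $p\in X_0$.
\item[(b)] For each $i$, the origin is an interior point of $C_i(p)$.
\item[(c)] $p$ is balanced.
\end{enumerate}
\end{theorem}

The substantial implication is (c)$\Rightarrow$(a). It extends Tutte's theorem \cite{Tutte} and is due to Gortler-Gotsman-Thurston \cite{GGT}; for symmetric weights see Colin de Verdi\`ere \cite{CdV} and Hass-Scott \cite{HS}. Our proof counts sign changes at corners. This method goes back to Cauchy and is used in \cite{GGT}, and Benjamini-Lov\'asz \cite{BL,Lovasz} apply it to the support of a discrete one form. For triangulations we reduce it to one chain of inequalities. The perturbation of one forms, the auxiliary geodesic triangulation and the Gauss-Bonnet argument of \cite{LWZtorus} are then unnecessary.

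Condition (b) says that the continuous function
$$
r(p)=\min_{i\in V}\ \min_{|u|=1}\ \max_{j\in N(i)}\ u\cdot p_{ij}
$$
is positive at $p$. In that case each $C_i(p)$ contains the closed disk of radius $r(p)$ about the origin. In particular, $X_0$ is open in $P$.

\subsection{Outline of the Proof}
We contract a compact subset of $X_0$ linearly in $P$, ignoring all crossings, and then push the whole contraction back into $X_0$. The second step is the following proposition.

\begin{proposition}
\label{push}
For every compact set $K\subset X_0$, there are a nonempty convex set $B$ with $K\subset B\subset P$ and a continuous map $\Phi:B\to X_0$ that fixes each point of $K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{contractible} assuming Proposition \ref{push}]
The case $K=\emptyset$ shows that $X_0$ is nonempty. Given a continuous map $f:S^d\to X_0$ with $d\geq0$, take $K=f(S^d)$. By convexity $f$ extends to a map $\bar f:D^{d+1}\to B$, and $\Phi\circ\bar f$ is an extension of $f$ with values in $X_0$. So $X_0$ is path connected and all its homotopy groups vanish. A CW complex with these properties is contractible by Whitehead's theorem \cite[Theorem 4.5]{Hatcher}, and the open subset $X_0$ of the affine space $P$ is a CW complex.
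\end{proof}

\subsection{Organization of this Paper}
Section 2 deduces Proposition \ref{push} from Theorem \ref{embedding}. Section 3, which is independent of Section 2, proves Theorem \ref{embedding}.

\section{Proof of Proposition \ref{push}}
As in \cite{CdV,HS}, consider the Dirichlet energy
$$
\mathcal E(p)=\sum_{ij\in E}|p_{ij}|^2,
$$
where each edge is counted once. It is a squared Euclidean norm, so its sublevel sets in $P$ are compact and convex. The map $\Phi$ will be an iterate of the map $R$ in the next lemma. The function $\rho$ measures how far $R$ moves the vertices.

\begin{lemma}
\label{relax}
For every compact set $K\subset X_0$, there are continuous maps $R:P\to P$ and $\rho:P\to[0,\infty)$ such that
\begin{enumerate}
\item[(a)] $R(p)=p$ for $p\in K$,
\item[(b)] $\rho(p)>0$ for $p\notin X_0$,
\item[(c)] $\rho(R(p))\leq\rho(p)$ for all $p$, and
\item[(d)] $\mathcal E(R(p))\leq\mathcal E(p)-\rho(p)^2$ for all $p$.
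\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition \ref{push} Assuming Lemma \ref{relax}}
Choose $M$ so that $B=\{p\in P:\mathcal E(p)\leq M\}$ is nonempty and contains $K$. The set $B\setminus X_0$ is compact, so by (b) there is $\delta>0$ with $\rho\geq\delta$ on it. By (d), $R$ maps $B$ into itself. By (c) and (d), for $p\in B$ and $k\geq1$,
$$
k\,\rho(R^k(p))^2\leq\sum_{l=0}^{k-1}\rho(R^l(p))^2\leq\mathcal E(p)-\mathcal E(R^k(p))\leq M.
$$
Fix $k>M/\delta^2$. Then $\rho<\delta$ on $R^k(B)$, so $R^k(B)\subset X_0$. By (a), the map $\Phi=R^k|_B$ fixes each point of $K$. \qed

\subsection{Construction of the Map $R$}
On $K$ the function $r$ has a positive lower bound and each $c_i$ is bounded. So we can fix $\epsilon\in(0,1)$ with
\begin{equation}
\label{eps}
\frac{\epsilon}{1-\epsilon}\,|c_i(p)|\leq r(p)\qquad\text{for all }p\in K,\ i\in V.
\end{equation}
For any $p\in P$, shrink $C_i(p)$ toward $c_i(p)$ to obtain the compact convex set
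\begin{align*}
H_i(p)&=(1-\epsilon)\,C_i(p)+\epsilon\,c_i(p)\\
&=\Big\{\sum_{j\in N(i)}w_jp_{ij}\ :\ \sum_{j\in N(i)}w_j=1,\ w_j\geq\frac{\epsilon}{d_i}\Big\}.
\end{align*}
Let $m_i=m_i(p)$ be the unique shortest vector in $H_i(p)$, and define
$$
R(p)_{ij}=p_{ij}+\frac{m_j-m_i}{2},
\qquad
\rho(p)=\max_{i\in V}|m_i|.
$$
Then $R(p)\in P$ by (\ref{P}). Geometrically, all vertices move at once, each going halfway to the nearest point of the shrunken hull of its neighbors. For $\epsilon=1$ this would be the classical damped Jacobi iteration. Taking half steps is the familiar averaging device of Krasnosel'ski\u{\i} and Mann.

If $p^k\to p$, then $H_i(p^k)\to H_i(p)$ in the Hausdorff metric. Any limit point of the bounded sequence $m_i(p^k)$ is thus a shortest vector in $H_i(p)$, and so equals $m_i(p)$. Hence $m_i$, $R$ and $\rho$ are continuous.

\subsection{Proof of Lemma \ref{relax}}
(a) If $p\in K$, then $-\frac{\epsilon}{1-\epsilon}c_i(p)\in C_i(p)$ by (\ref{eps}). So $0\in H_i(p)$ and $m_i=0$ for every $i$.

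(b) If $\rho(p)=0$, then $0\in H_i(p)$ for every $i$. So $p$ is balanced, and $p\in X_0$ by Theorem \ref{embedding}.

(c) Fix $i$ and write $m_i=\sum_jw_jp_{ij}$ with $\sum_jw_j=1$ and $w_j\geq\epsilon/d_i$. The same coefficients show that $H_i(R(p))$ contains the vector
$$
\sum_{j\in N(i)}w_jR(p)_{ij}=\frac12m_i+\frac12\sum_{j\in N(i)}w_jm_j,
$$
whose length is at most $\rho(p)$.

(d) Since $m_i$ is the shortest vector in a convex set containing $c_i=c_i(p)$, we have $m_i\cdot(c_i-m_i)\geq0$. Using also $p_{ji}=-p_{ij}$ and $|m_j-m_i|^2\leq2|m_i|^2+2|m_j|^2$, we get
\begin{align*}
\mathcal E(R(p))-\mathcal E(p)
&=\sum_{ij\in E}p_{ij}\cdot(m_j-m_i)+\frac14\sum_{ij\in E}|m_j-m_i|^2\\
&\leq-\sum_{i\in V}d_i\,c_i\cdot m_i+\frac12\sum_{i\in V}d_i|m_i|^2\\
&\leq-\frac12\sum_{i\in V}d_i|m_i|^2\ \leq\ -\rho(p)^2.
\end{align*}
This proves the lemma. \qed

\section{Proof of Theorem \ref{embedding}}

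\subsection{Euler's Formula and a Count of Signs}
We recall a standard consequence of Euler's formula.

\begin{lemma}
\label{euler}
Let a nonempty simple graph with $v$ vertices, none of them isolated, and $e$ edges be embedded in the torus. Then $e\leq3v$. If $e=3v$, then every complementary region is a disk with three sides.
\end{lemma}

\begin{proof}
Euler's formula reads $e-v=\sum_D\chi(D)$, summed over the regions. A disk contributes $1$ and any other region at most $0$. There are $2e$ sides in all, and each disk has at least three because the graph is simple. So $e-v\leq2e/3$. Equality forces disks with three sides to use up all the sides, leaving no other region.
\end{proof}

Given $p\in P$ and a unit vector $u$, put $s_{ij}=\operatorname{sgn}(u\cdot p_{ij})\in\{-1,0,1\}$. Call a face \textit{level} if $s$ vanishes on its three edges. Give the corner of the face $ijk$ at $i$ the value $|s_{ij}-s_{ik}|$, and let $\sigma_i$ be the sum of the values of the corners at $i$. Thus $\sigma_i$ is the total variation of the cyclic sequence of signs around $i$.

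\begin{lemma}
\label{count}
If $p$ is balanced, then for every unit vector $u$ no face is level, and $\sigma_i=4$ for all $i$.
\end{lemma}

\begin{proof}
Let $L$ be the subcomplex formed by the faces that are not level, with $v$ vertices, $e$ edges and $f$ faces. It is nonempty, since the vectors $p_{ij}$ span $\mathbb R^2$.

The three edge vectors of a face sum to zero, so $u$ assigns heights to its vertices, up to a common constant. If the heights are distinct, the corner values are $0,2,0$. If exactly two agree, they are $1,1,0$. In a level face they all vanish. Hence $\sum_i\sigma_i=2f$.

At a vertex $i$ of $L$ some $s_{ij}$ is nonzero. Since $p$ is balanced, both $1$ and $-1$ occur around $i$, so $\sigma_i\geq4$. Also $3f\leq2e$, because each edge lies in at most two faces of $L$. Together with Lemma \ref{euler}, this gives
$$
4v\ \leq\ \sum_{i\in V}\sigma_i\ =\ 2f\ \leq\ \frac43\,e\ \leq\ 4v.
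$$
So equality holds throughout. Each edge of $L$ then lies in two faces of $L$, and $L=\mathcal T$ because the torus is connected. Finally, equality on the left gives $\sigma_i=4$ for all $i$.
\end{proof}

\subsection{The Proof of Theorem \ref{embedding}}
Let $\varphi$ be a geodesic map with edge vectors $p$.

\subsubsection{(a) implies (b)}
The map $\varphi$ embeds a simple graph with $n$ vertices and $3n$ edges. By Lemma \ref{euler}, each region is a disk with three geodesic sides, so it lifts to a Euclidean triangle. Hence all angles between consecutive edges at a vertex $i$ are less than $\pi$. No closed half-plane bounded by a line through the origin can then contain all the $p_{ij}$, which is (b).

\subsubsection{(b) implies (c)}
For small $t>0$, the vector $-t\,c_i(p)$ lies in $C_i(p)$ and so equals $\sum_j\mu_jp_{ij}$ with $\mu_j\geq0$. Take $w_j=\mu_j+t/d_i$.

\subsubsection{(c) implies (a)}
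Since $p$ sums to zero around each face, $\varphi$ extends to a map $\bar\varphi:|\mathcal T|\to\mathbb T^2$ that is affine on faces. We show that $\bar\varphi$ is a local homeomorphism by applying Lemma \ref{count} with three choices of $u$.

\textit{Faces.} If the edge vectors of a face lay on one line, the face would be level for $u$ normal to that line. So $\bar\varphi$ is nondegenerate on every face.

\textit{Edges.} Let $ijk$ and $ijl$ be adjacent faces, and take $u\perp p_{ij}$. Then $s_{ij}=0$, while $s_{ik}$ and $s_{il}$ are nonzero. Suppose they are equal, say to $1$. The signs around $i$ then contain the consecutive terms $1,0,1$, and also a term $-1$ because $p$ is balanced. This gives $\sigma_i\geq6$, a contradiction. So the two faces are mapped to opposite sides of their common edge.

\textit{Vertices.} It follows that, as $j$ runs around $i$, the vector $p_{ij}$ always turns in the same direction, through angles in $(0,\pi)$. Suppose it makes $q$ full turns. If $u$ is perpendicular to none of the $p_{ij}$, the sign changes $2q$ times, so $\sigma_i=4q$. Hence $q=1$.

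Thus $\bar\varphi$ is a local homeomorphism between closed connected surfaces, and so a covering map. It is surjective on fundamental groups because $\varphi$ is homotopic to $\psi|_{\mathcal T^{(1)}}$. Therefore $\bar\varphi$ is a homeomorphism, and $\varphi$ is injective. \qed

\end{document}
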